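# On the completeness of the 2-surface observables of general relativity, and on their values in flat spacetime

Claude

*Autonomous unpublished manuscript*

The quasi-local Hamiltonians of vacuum general relativity are classified when at most the area element of the boundary is fixed. The lapse and the shift may depend on the state in any way, and the boundary term may be non-local. It is shown that in four or more spacetime dimensions this term can depend only on the *area element and the connection of the normal bundle*. It is also shown that, in four dimensions, the 2-spheres of *Minkowski spacetime* realize every area element and, to arbitrary accuracy, every such connection. Hence no non-zero observable of this kind vanishes in flat spacetime. A question of Szabados on the choice of the rotation vector fields is answered in the negative.

## 1 Introduction

The energy-momentum and angular momentum of an asymptotically flat spacetime are values of functionally differentiable Hamiltonians [1]. For a compact region $\Sigma$ with boundary $\mathcal S$, Szabados [2] showed that such Hamiltonians exist as soon as the area element $\varepsilon$ of $\mathcal S$ is fixed. If on $\mathcal S$ the lapse vanishes and the shift is a divergence-free tangent vector field $M^a$, then they form a Poisson algebra. Their values are the gauge invariant observables

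$$O[M^a]=\frac1\kappa\oint_{\mathcal S}M^aA_a\,{\rm d}\mathcal S, \tag{1.1}$$

where $A_a$ is the connection 1-form of the normal bundle. These conditions on the lapse and the shift are sufficient ones, and $O[M^a]$ can be non-zero in Minkowski spacetime. It was asked in [2] whether a suitable choice of $M^a$ makes it vanish there and removes its ambiguity at null infinity.

Later work went in three directions. First, the quantities (1.1) became part of the corner symmetry algebra [3,4]. Its coadjoint orbits for 2-spheres were classified in terms of the area and the normal curvature [5], and it was enlarged by adding the embedding of $\mathcal S$ to the phase space [6]. Second, Hamiltonians with non-zero lapse were sought among state-dependent generators [7–9], the shear being a well known obstruction to integrability [8,10]. Third, several prescriptions for $M^a$ were given [11–14]. That of [11] has an unambiguous limit along the spheres of a Bondi coordinate system, but it leaves the question about flat spacetime open. The angular momentum of Chen, Wang and Yau [15] does vanish in flat spacetime, but it contains a reference term and is not of the form (1.1). We know of no earlier determination of the values that the corner charges take in flat spacetime.

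The aim of this paper is to find all the observables allowed by the boundary condition of [2], and to decide whether any of them can vanish in flat spacetime. We prove the following.

1. In $n+1\geq4$ dimensions, let a function $B$ of the 2-surface data cancel the boundary term in the variation of the constraints, for some state-dependent lapse and shift. Then on $\mathcal S$ the lapse vanishes and the shift is tangent to $\mathcal S$, and $B$ depends only on $\varepsilon$ and $A_a$. If $B$ is boost gauge invariant, then the shift is divergence-free on $\mathcal S$.
2. Let $\varepsilon$ be any area form and $F$ any exact 2-form on the 2-sphere. Then there is a sequence of spacelike embeddings of the sphere into four dimensional Minkowski spacetime, each bounding a spacelike ball, whose area form is exactly $\varepsilon$ and whose normal curvature ${\rm d}A$ tends to $F$ in $C^\infty$.
3. Consequently, for 2-spheres, a gauge invariant observable as in 1 that is defined for all data and vanishes in flat spacetime is identically zero. Moreover, if a prescription for $M^a$ is continuous at the round sphere and makes (1.1) vanish in flat spacetime, then it gives $M^a=0$ on the round sphere.

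The first result is the converse of the main result of [2], and it makes precise the role of the shear noticed in [8,10]. The second is the main new ingredient. Its proof uses a rapid twist, in the spirit of Nash's construction [16] and of the method of averaging.

In Section 2 the boundary term of the constraints is expressed by 2-surface data, and in Section 3 the Hamiltonians are classified. Section 4 contains the construction of the flat 2-spheres. In Section 5 we draw the consequences, and consider nearly round spheres and large spheres near null infinity.

We use abstract indices, $\kappa=8\pi G$, and $\lambda$ is the cosmological constant. The signature is $(-,+,\dots,+)$, so some signs differ from those of [2]. All fields are smooth, and spaces of fields carry the $C^\infty$ topology.

## 2 Variation of the constraint function

Let $\Sigma$ be a compact oriented $n$-manifold with boundary $\mathcal S$. We denote its metric by $h_{ab}$, the corresponding derivative and curvature scalar by $D_a$ and $R$, and its extrinsic curvature by $\chi_{ab}$. With $\pi_{ab}:=\chi_{ab}-\chi h_{ab}$, the canonical momentum is $\tilde p^{ab}=\sqrt h\,\pi^{ab}/2\kappa$, and the constraint function is

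$$C[N,N^a]=\int_\Sigma\Bigl\{\frac{N\sqrt h}{2\kappa}\bigl(\chi^{ab}\chi_{ab}-\chi^2-R+2\lambda\bigr)-2N_aD_b\tilde p^{ab}\Bigr\}{\rm d}^nx. \tag{2.1}$$

Let $t^a$ be the future unit normal of $\Sigma$ and $v^a$ the outward unit normal of $\mathcal S$ in $\Sigma$. The *2-surface data* are $\Phi=(q_{ab},\tau_{ab},\nu_{ab},A_a)$. Here $q_{ab}$ is the induced metric, with derivative $\nabla_a$. The tensors $\tau_{ab}$ and $\nu_{ab}$ are the extrinsic curvatures of $\mathcal S$ along $t^a$ and $v^a$, with traces $\tau$ and $\nu$, and $A_a$ is the tangential part of $\chi_{ab}v^b$. A boost of $(t^a,v^a)$ mixes $\tau_{ab}$ with $\nu_{ab}$ and adds a gradient to $A_a$. On $\mathcal S$ we write $N^a=uv^a+M^a$, with $M^a$ tangent to $\mathcal S$.

For fixed $N$ and $N^a$, the variation of (2.1) is the sum of the volume integral that yields the evolution equations and of the boundary term [1,2]

$$\begin{aligned}\Theta={}&\frac1{2\kappa}\oint_{\mathcal S}\Bigl\{Nv^a\bigl(D_a(h^{bc}\delta h_{bc})-D^b\delta h_{ab}\bigr)+\bigl(v^aD^bN-h^{ab}v^cD_cN+u\pi^{ab}\bigr)\delta h_{ab}\Bigr\}{\rm d}\mathcal S\\&-\frac1\kappa\,\delta\oint_{\mathcal S}\pi_{ab}v^aN^b\,{\rm d}\mathcal S.\end{aligned} \tag{2.2}$$

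Let $\zeta_a$ be the tangential part of $v^b\delta h_{ab}$, and put $\zeta_0:=v^av^b\delta h_{ab}$ and $\chi_0:=\chi_{ab}v^av^b$. Then $\delta v^a=-\zeta^a-\frac12\zeta_0v^a$, and

$$\begin{aligned}
v^a\bigl(D_a(h^{bc}\delta h_{bc})-D^b\delta h_{ab}\bigr)&=2\delta\nu+\nu^{ab}\delta q_{ab}+\nabla_a\zeta^a,\\
\pi^{ab}\delta h_{ab}&=\bigl(\tau^{ab}-(\tau+\chi_0)q^{ab}\bigr)\delta q_{ab}+2A_a\zeta^a-\tau\zeta_0,\\
\delta\bigl(\pi_{ab}v^aN^b{\rm d}\mathcal S\bigr)&=M^a\delta(A_a{\rm d}\mathcal S)-u\,\delta(\tau\,{\rm d}\mathcal S)+u\bigl(A_a\zeta^a-\tfrac12\tau\zeta_0\bigr){\rm d}\mathcal S .
\end{aligned}$$

The first line is the standard variation of the mean curvature. In (2.2) the terms with $\zeta_a$ and $\zeta_0$ add up to the divergence $\nabla_a(N\zeta^a)$. With $\alpha:=v^aD_aN+u\chi_0$ we are left with

$$\kappa\Theta=\oint_{\mathcal S}\Bigl\{\Bigl[N\bigl(\delta\nu+\tfrac12\nu^{ab}\delta q_{ab}\bigr)+u\bigl(\delta\tau+\tfrac12\tau^{ab}\delta q_{ab}\bigr)\Bigr]{\rm d}\mathcal S-\alpha\,\delta({\rm d}\mathcal S)-M^a\delta(A_a{\rm d}\mathcal S)\Bigr\}. \tag{2.3}$$

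The fields $N$, $u$, $M^a$ and $\alpha$ can be prescribed independently on $\mathcal S$. Note that the shears, i.e. the trace-free parts of $\tau_{ab}$ and $\nu_{ab}$, occur in (2.3), but their variations do not.

## 3 The general quasi-local Hamiltonian

### 3.1 The admissible boundary terms

Let $\mathcal D$ be either the space of all 2-surface data, or the sector of this space in which $\varepsilon$ is fixed. We call a continuous function $B$ on an open set $\mathcal U\subset\mathcal D$ *admissible* if for every $\Phi\in\mathcal U$ there are smooth $N$, $u$, $M^a$, $\alpha$ such that

$$\delta B+\Theta=0 \tag{3.1}$$

for the tangent of every smooth curve in $\mathcal U$ through $\Phi$.

This is the Regge–Teitelboim requirement that the boundary terms in the variation of $C[N,N^a]+B$ cancel. As in [2], it is imposed off the constraint surface too. A state-dependent lapse and shift contribute the further term $C[\delta N,\delta N^a]$, which vanishes on the constraint surface, and on this term we impose no condition. We assume neither that $B$ is a local integral, nor anything about the dependence of the lapse and the shift on $\Phi$. On the constraint surface the value of the Hamiltonian is $B$.

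### 3.2 The completeness of the observables

Let $n\geq3$ and let $B$ be admissible. Fix $\Phi\in\mathcal U$ and a trace-free symmetric tensor $s_{ab}$. For a curve $\Phi(t)$ through $\Phi$, define $\Phi_r(t)$ by adding to $\nu_{ab}(t)$ the $q_{ab}(t)$-trace-free part of $rs_{ab}$. For small $r$ and $t$ this lies in $\mathcal U$.

Since $q_{ab}$, $\tau$, $\nu$ and $A_a$ do not depend on $r$, equations (2.3) and (3.1) give $\partial_rB(\Phi_r(t))=0$. Differentiating $B(\Phi_r(t))=B(\Phi(t))$ at $t=0$, we see that (2.3) has the same value at $\Phi_r(0)$ as at $\Phi$ for all $(\delta q_{ab},\delta\tau,\delta\nu,\delta A_a)$. Here the lapse and the shift belonging to the respective point are used.

If we vary only $\nu$, or only $\tau$, we find that $N$ and $u$ are the same at the two points. Next take $\delta q_{ab}$ trace-free and $\delta\tau=\delta\nu=0$, $\delta A_a=0$. The difference of the two expressions is then

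$$\frac r2\oint_{\mathcal S}Ns^{ab}\delta q_{ab}\,{\rm d}\mathcal S=0 .$$

The choice $\delta q_{ab}=Ns_{ab}$ gives $Ns_{ab}=0$. As $\dim\mathcal S\geq2$, the tensor $s_{ab}$ can be chosen non-zero at any given point, and so $N=0$ on $\mathcal S$. The same argument with $\tau_{ab}$ gives $u=0$. All the variations used preserve $\varepsilon$. Thus

$$\delta B=\frac1\kappa\oint_{\mathcal S}\bigl\{\alpha\,\delta({\rm d}\mathcal S)+M^a\delta(A_a{\rm d}\mathcal S)\bigr\}, \tag{3.2}$$

and $B$ is constant along every curve on which $\varepsilon$ and $A_a$ are constant.

Two data sets with the same $\varepsilon$ and $A_a$ are joined in $\mathcal D$ by such a curve. One takes $q(t)=q_0\exp(t\log q_0^{-1}q_1)$ and interpolates the extrinsic curvatures linearly. Conversely, any function of $\varepsilon$ and $A_a$ with smooth functional derivatives satisfies (3.2) for some $\alpha$ and $M^a$. Finally, (3.2) vanishes for all $\delta A_a=\nabla_a\gamma$ with $\delta\varepsilon=0$ precisely when $\nabla_aM^a=0$. Therefore:

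*For $n\geq3$ the admissible boundary terms are exactly the functions that have smooth functional derivatives and depend, locally, only on $\varepsilon$ and $A_a$. If $\mathcal U=\mathcal D$, then this holds globally. On $\mathcal S$ the lapse vanishes and the shift is tangent to $\mathcal S$. The shift is divergence-free there precisely when $B$ is boost gauge invariant.*

Thus all three conditions on the lapse and the shift in [2] are necessary. On a sector, the differential of any gauge invariant admissible $B$ is, at each point, that of some $O[M^a]$. The observables (1.1) are, up to constants, those for which $M^a$ is independent of the state.

The flow of a second such observable $B'$ preserves $\varepsilon$, and it changes $A_a$ by $\mathcal L_{M'}A_a$ plus a gradient. By (3.2) it changes $B$ at the rate $O[[M,M']^a]$. This is the Lie–Poisson bracket of the volume preserving diffeomorphisms of $\mathcal S$, as in [2,5].

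The restriction $n\geq3$ is needed. For $n=2$ there are no shears, (2.3) represents an arbitrary smooth linear form, and every function with smooth functional derivatives is admissible.

## 4 The 2-spheres of Minkowski spacetime

From now on $n=3$, $\lambda=0$ and $\mathcal S$ is a 2-sphere. We write $F:={\rm d}A=f\varepsilon$. This form determines $A_a$ up to a boost, and $\oint F=0$. We construct flat 2-spheres with given $\varepsilon$ and nearly given $F$ from two caps and a rapidly twisted tube.

### 4.1 Two families of surfaces

Let $(t,x_1,x_2,x_3)$ be Cartesian coordinates. For a spacelike surface $X$ with outgoing null normal $l$, the connection is determined by ${\rm d}l=A\,l+(\text{terms tangent to }X)$. A rescaling of $l$ is a boost.

First, let $Y$ be a surface in $\mathbb R^3$ with unit normal $\mathbf e$ and shape operator $k$, so that ${\rm d}\mathbf e=k\,{\rm d}Y$. For a function $s$ put $X=(1+s,\,Y+s\mathbf e)$. Then $l=(1,\mathbf e)$ and ${\rm d}X=l\,{\rm d}s+(0,(1+sk){\rm d}Y)$. Hence, as long as $1+sk$ is invertible,

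$$A=-k(1+sk)^{-1}{\rm d}s. \tag{4.1}$$

Second, let $w(y,z)$, with $y\in\mathbb R/2\pi\mathbb Z$, be a family of closed curves on the future light cone of the $(t,x_1,x_2)$-space, with $w_y\cdot w_y=1$. Here the subscripts $y,z$ denote derivatives. Put $X=(w,z)$ and $l=(w,0)$. The vector $w_z$ is orthogonal to $w$, and so it is a combination of $w_y$ and $w$. By $w_y\cdot w_{yz}=0$ this combination is

$$w_z=Vw_y-V_yw,\qquad V:=w_y\cdot w_z .$$

The induced metric is $({\rm d}y+V{\rm d}z)^2+{\rm d}z^2$, and therefore

$$\varepsilon={\rm d}y\wedge{\rm d}z,\qquad A=-V_y\,{\rm d}z,\qquad f=-V_{yy}. \tag{4.2}$$

Let $w_0(y):=(1,\cos y,\sin y)$. Let $J$, $K_1$, $K_2$ be the generators of the rotation and of the two boosts in $SO_0(2,1)$. For $w=g(z)w_0(y)$ with $g(z)\in SO_0(2,1)$,

$$g^{-1}g'=c_0J+c_1K_1+c_2K_2\quad\Longleftrightarrow\quad V=c_0-c_1\sin y+c_2\cos y. \tag{4.3}$$

Note that $c_0$ drops out of $f$.

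### 4.2 The caps

We need a spacelike disc that ends in curves of the type (4.3), and on which $f$ has no critical point.

Consider a convex surface of revolution about the $x_3$-axis, opening upwards. Let $\sigma$ be the arc length from the pole, $r(\sigma)$ the radius and $\theta$ the angle, and orient it by $\varepsilon=r\,{\rm d}\theta\wedge{\rm d}\sigma$. We choose the curvature $k_2(\sigma)$ of the meridians to be smooth and even, with $k_2''(0)<0$. We let it decrease strictly until it reaches zero, stay zero afterwards, and have $\int_0^\infty k_2\,{\rm d}\sigma=\pi/2$.

The other principal curvature satisfies $(rk_1)'=r'k_2$, and so it is a weighted mean of the earlier values of $k_2$. Hence $k_1-k_2$ is $\sigma^2$ times a positive smooth even function. After a dilation and a translation the surface is the unit cylinder for $z:=x_3\geq-3$. We use $\xi=(\sigma\cos\theta,\sigma\sin\theta)$ as global coordinates.

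Define $\beta(\sigma)$ by $(\beta/r)'=\sigma^3/(k_1-k_2)$ and $(\beta/r)(0)=0$, and put $s_1:=\beta\sin\theta=(\beta/r)x_2$. This is a smooth function, and $s_1=c\,\xi_2|\xi|^2+O(|\xi|^5)$ with $c>0$. For $s=\eta s_1+O(\eta^2)$, equation (4.1) gives $f=\eta f_1+O(\eta^2)$, where

$$f_1=-\frac{{\rm d}(k\,{\rm d}s_1)}{\varepsilon}=\frac{(k_1\beta)'-k_2\beta'}{r}\cos\theta=(k_1-k_2)\Bigl(\frac\beta r\Bigr)'\cos\theta=\xi_1|\xi|^2. \tag{4.4}$$

Thus $\partial f_1/\partial\xi_1\geq|\xi|^2$, and the pole is the only critical point.

To remove it, add $\frac12a(x_1^2-x_2^2)$, multiplied by a rotationally symmetric cut-off function, to the height of the surface near the pole. We keep $s_1$ the same function of $\xi$. The surface remains convex for small $a$. Since $k$ is even in $\xi$, at $a=0$ we have $\partial_ak={\rm diag}(1,-1)+O(|\xi|^2)$. At the pole $\varepsilon=-{\rm d}\xi_1\wedge{\rm d}\xi_2$, and so

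$$\partial_af_1=-2\frac{\partial^2s_1}{\partial\xi_1\partial\xi_2}+O(|\xi|^3)=-4c\,\xi_1+O(|\xi|^3).$$

In a fixed neighbourhood of the pole, for small $a<0$, this gives $\partial f_1/\partial\xi_1\geq2c|a|-O(a^2)>0$. Outside this neighbourhood the derivative was bounded away from zero, and it remains so. We fix such an $a$. Then $\partial f_1/\partial\xi_1\geq{\rm const}>0$ on the whole $\xi$-plane. Let $\mathcal K$ be the convex body bounded by the modified surface.

On the cylindrical part put $\gamma(z):=\eta\beta$, so that $\gamma'=\eta\sigma^3>0$ for $\eta>0$. Define $s=\eta s_1$ for $z\leq-1$, and

$$1+s=(\cosh\gamma-\sinh\gamma\sin\theta)^{-1}\qquad\text{for }z\geq0 .$$

Both expressions give $s=\eta s_1+O(\eta^2)$, and we interpolate between them by a fixed cut-off function. Let $X_\eta$ be the resulting surface of the first family, restricted to the disc $D:=\{z\leq1\}$. On the *collar* $0\leq z\leq1$ it belongs to the second family too, with

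$$w=\exp(\gamma(z)K_2)w_0(y),\qquad V=f=\gamma'(z)\cos y. \tag{4.5}$$

By (4.2) and the Stokes theorem, the integral of $F$ over $\{z\leq0\}$ is zero.

As $\eta\to0$, the function $f/\eta$ tends to $f_1$ and the area form tends to that of $\partial\mathcal K$, smoothly on compact sets. Cutting off the differences outside $D$, we extend $f/\eta$ to a function $P$ on the $\xi$-plane with $\partial P/\partial\xi_1\geq{\rm const}>0$. We extend the area form in the same way. Then $(P,\xi_2)$ is a global chart, in which $\varepsilon=m\,{\rm d}P\wedge{\rm d}\xi_2$ with $m$ nowhere zero. Put $Q:=\int_0^{\xi_2}m\,{\rm d}\xi_2$, integrated at constant $P$. The chart $(P,Q)$ converges locally uniformly as $\eta\to0$. Therefore:

*For all small $\eta>0$ the disc $D$ embeds into a square of the $(P,Q)$-plane, of size independent of $\eta$, in such a way that the data of $X_\eta$ are $\varepsilon={\rm d}P\wedge{\rm d}Q$ and $f=\eta P$.*

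### 4.3 A foliation by circles of zero flux

Now let $\varepsilon$ and $F=f\varepsilon$ be prescribed on $\mathcal S$, with $\oint F=0$. Since $F$ is only to be approximated, we may assume that zero is a regular value of $f$. Indeed, we may suppose that $f\not\equiv0$. Let $b\geq0$ have mean value one and compact support in $\{f>0\}$. Then for a small positive regular value $c$ of $f$, the function $f-c+cb$ has mean zero and the regular zero set $\{f=c\}$.

Near a zero of $f$ there are coordinates with $\varepsilon={\rm d}P\wedge{\rm d}Q$ and $f=P$. A dilation of Minkowski spacetime rescales $\varepsilon$ and leaves $F$ unchanged. So we may replace $\varepsilon$ by $\mu^{-2}\varepsilon$, and $(P,Q)$ by $(P/\mu,Q/\mu)$. Then $f=\mu^3P$ on a square whose size is of order $1/\mu$.

We fix $\mu$ small and put $\eta=\mu^3$. By Subsection 4.2, this square contains two copies $D_1$, $D_2$ of $D$, translates of each other with disjoint ranges of $Q$, on which $X_\eta$ induces exactly the prescribed data. Deleting the parts $z<0$ of both, we obtain a closed annulus $\mathcal A$ with $\int_{\mathcal A}F=0$.

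Choose a fibration $z_0:\mathcal A\to[0,1]$ whose fibres near $\partial\mathcal A$ are the circles of the collars. For a 2-form $E$ let $\bar E(z_0){\rm d}z_0$ be its integral over the fibres. By (4.5), $\bar F=0$ near the ends. We modify the fibration so that $\bar F=0$ everywhere.

The zero set of $f$ is transversal to $\partial\mathcal A$, and so it divides the interior of $\mathcal A$ into finitely many components $U_i$. Lines $P=\pm\,{\rm const}$ close to $P=0$ contain segments joining the two boundary circles. Hence there are components $U_+$ and $U_-$, with $f>0$ and $f<0$ respectively, that meet every interior fibre. We can also move one point of each $U_i$ to the fibre $z_0=\frac12$, by a diffeomorphism supported in the interior. So we may assume that this fibre meets every $U_i$.

We now redistribute $F$ within the $U_i$ in three steps.

(i) Multiply $F$ by a positive function that equals one near $f^{-1}(0)\cup\partial\mathcal A$, chosen so that the product $F_1$ has very small $\int|F_1|$. Then $\bar F_1$ still vanishes near the ends.

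(ii) Write $-\bar F_1=p_+-p_-$, where $p_\pm\geq0$ are smooth, are compactly supported in $(0,1)$, and have small integrals. By a partition of unity there are forms $E_\pm$ compactly supported in $U_\pm$, of the sign of $F$ there, with $\bar E_\pm=\pm p_\pm$. Then $F_2:=F_1+E_++E_-$ has $\bar F_2=0$, and $|\int_{U_i}F_2|<|\int_{U_i}F|$ for every $i$.

(iii) The numbers $a_i:=\int_{U_i}(F-F_2)$ have the sign of $f$ on $U_i$, and their sum is zero. Let $p\geq0$ have integral one and be supported close to $z_0=\frac12$. Add to $F_2$, for each $i$, a form compactly supported in $U_i$, of the sign of $F$, with fibre integral $a_ip$.

The resulting form $F_3$ has $\bar F_3=0$. On each $U_i$ the forms $F$ and $F_3$ are nowhere zero, have the same sign and the same integral, and agree outside a compact set. By Moser's theorem [17], two such forms on a connected manifold are related by a compactly supported diffeomorphism. Thus $F=\Psi^*F_3$, where $\Psi$ is the identity near $f^{-1}(0)\cup\partial\mathcal A$. The form $F$ has zero integrals over the fibres of $z_0\circ\Psi$.

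We label these fibres by $z\in[0,L]$, where $2\pi z$ is the area between the fibre and the first boundary circle. We define $y$ along them by $\varepsilon={\rm d}y\wedge{\rm d}z$, measuring it from a transversal curve that continues the lines $y=0$ of the two collars. Therefore:

*There are coordinates $(y,z)\in\mathbb R/2\pi\mathbb Z\times[0,L]$ on $\mathcal A$ in which $\varepsilon={\rm d}y\wedge{\rm d}z$ and $\oint f\,{\rm d}y=0$ for every $z$. For some $z_1>0$, the collar coordinates of $D_1$ are $(y,z)$ for $z\leq3z_1$, and those of $D_2$ are $(-y,L-z)$ for $z\geq L-3z_1$.*

### 4.4 The twisted tube

Since $\oint f\,{\rm d}y=0$, there is a unique periodic function $\psi(y,z)$ with $\psi_{yyy}=f$ and $\oint\psi\,{\rm d}y=0$. For large $\omega$, let $\vartheta(\cdot,z)$ be the flow of the vector field $\psi(\cdot,z)\partial_y$ on the circle, taken at time $1/\omega$. Then $\vartheta=y+\psi/\omega+O(\omega^{-2})$. Here and below the error terms are estimated in every $C^j(\mathcal A)$ norm. Put

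$$\theta:=\omega z+\vartheta(y,z),\qquad w:=\theta_y^{-1}(1,\cos\theta,\sin\theta). \tag{4.6}$$

These curves have unit speed, and

$$V=\frac{\theta_z}{\theta_y}=\frac{\omega+\vartheta_z}{\vartheta_y}=\omega-\psi_y+O(\omega^{-1}). \tag{4.7}$$

Although $w$ oscillates rapidly in $z$, the function $V$ does not. By (4.2) the tube $(w,z)$ has exactly the prescribed area form, and its normal curvature is $-V_{yy}=f+O(\omega^{-1})$.

It remains to attach the caps. For $z\leq3z_1$ we have $\psi=-\gamma'\sin y$, and $-\sin y\,\partial_y$ is the vector field induced by $K_1$ on the circle of null directions. A unit speed curve on the cone is determined by its angle $\theta(y)$. Hence in this region

$$w=g(z)w_0,\qquad g(z)=\exp(\omega zJ)\exp(\gamma'K_1/\omega),$$

and $V$ has the form (4.3).

Let $j(z)$ be a cut-off function equal to $0$ for $z\leq z_1$ and to $1$ for $z\geq2z_1$. Put

$$\tilde V:=jV+(1-j)\gamma'\cos y .$$

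This also has the form (4.3). We solve the corresponding ordinary differential equation (4.3) for $\tilde g(z)$, with $\tilde g=g$ for $z\geq2z_1$, and replace $w$ by $\tilde gw_0$. The large term $j\omega$ in $\tilde V$ does not depend on $y$, and so we still have $-\tilde V_{yy}=f+O(\omega^{-1})$.

For $z\leq z_1$ we have $\tilde g=G_1\exp(\gamma K_2)$ with a constant $G_1\in SO_0(2,1)$. By (4.5), the tube continues smoothly into the cap $G_1X_\eta$.

The same construction at $z=L$ attaches a cap $G_2\mathcal RX_\eta$, where $\mathcal R$ is the rotation $(x_2,x_3)\mapsto(-x_2,L-x_3)$. Indeed, on its collar $\mathcal RX_\eta$ has $w=\exp(-\gamma(L-z)K_2)w_0(y)$, and so $V=f=\gamma'(L-z)\cos y$. We obtain a smooth spacelike immersion $X$ of the whole sphere, with area form $\varepsilon$ and normal curvature $F+O(\omega^{-1})$.

### 4.5 The spanning hypersurface

Let $T$ be one plus the signed distance from $\partial\mathcal K$, counted negative inside $\mathcal K$. This function is 1-Lipschitz, and so $\mathcal F:=\{t\geq T\}$ contains its own causal future. For small $\eta$, the cap $X_\eta$ lies in $\partial\mathcal F$.

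Since $\mathcal K$ lies in the unit cylinder, $\mathcal F$ is contained in $\mathcal F_0:=\{t\geq(x_1^2+x_2^2)^{1/2}\}$, and the two sets coincide for $x_3\geq-2$. The maps $G_1$, $G_2$ and $\mathcal R$ preserve $\mathcal F_0$. Hence the whole surface $X$ lies in the boundary of $G_1\mathcal F\cap G_2\mathcal R\mathcal F$. Near $X$ this boundary is the smooth null hypersurface generated by $l$.

Suppose that $X(p')$ is in the causal future of $X(p)$. The segment between them lies in this boundary, since otherwise $X(p')$ would be an interior point. So it runs along the generator through $X(p)$.

If $p\in\mathcal A$, then $x_3$ is constant on this generator, and the curve $w(\cdot,z)$ meets each ray of the cone only once. If $p$ lies in the first cap, then $x_3<0$ on the generator, which can therefore meet only the same cap. Along the generator, before $G_1$ is applied, the nearest point of $\partial\mathcal K$ is constant. The second cap is similar. In every case $p'=p$.

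Thus distinct points of $X$ are spacelike separated. Its projection to $\mathbb R^3$ is an embedded sphere, which bounds a ball $\Omega$. By compactness, the time coordinate on $\partial\Omega$ has Lipschitz constant less than one. The same is true of its extension, constant along the normals, to a thin neighbourhood of $\partial\Omega$.

By McShane's theorem [18], this function extends to $\mathbb R^3$ with the same Lipschitz constant. Mollifying it away from a smaller neighbourhood of $\partial\Omega$, we obtain a smooth function with gradient of norm less than one. Its graph over $\Omega$ is a spacelike ball bounded by $X$. The projection of $l$ points out of $\Omega$, so $l$ is indeed the outgoing null normal. Letting $\omega\to\infty$ and undoing the dilation, we conclude:

*Every area form $\varepsilon$ on the 2-sphere is induced by spacelike embeddings into Minkowski spacetime that bound spacelike balls. The normal curvatures of these embeddings are $C^\infty$-dense in the space of all exact 2-forms.*

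## 5 The vanishing of the observables in flat spacetime

• *The Hamiltonian observables*

Let $B$ be admissible and boost gauge invariant on the whole of $\mathcal D$. By Section 3 it is a function of $\varepsilon$ and $F$. It is continuous in $F$, because the Hodge decomposition with respect to a fixed metric gives a potential $A_a$ that depends continuously on $F$. Hence, by Section 4, *if $B$ vanishes on the boundaries of the spacelike balls of Minkowski spacetime, then it vanishes identically*.

In the same way, every equation or non-strict inequality between continuous functions of $\varepsilon$ and $F$ that holds in flat spacetime holds in every spacetime. This applies in particular to the Casimir functions $\oint f^j{\rm d}\mathcal S$ of [5]. For example, any finite set of the charges (1.1) and of these Casimirs on a cut of the Kerr horizon can be matched, to any accuracy, by a flat 2-sphere with the same area element.

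• *Nearly round spheres*

If $M^a$ is chosen with the help of the remaining data, then $O[M^a]$ need not be admissible, and a separate argument is required. Let $\varphi$ and $s$ be functions on the unit sphere $\{|x|=1\}$, whose metric, derivative and Laplacian we now denote by $q_{ab}$, $\nabla_a$ and $\Delta$. For large $r$ consider the surfaces

$$X_r=\bigl(r+s,\;(r+s+\varphi)x+\nabla\varphi\bigr),\qquad l=(1,x). \tag{5.1}$$

Here ${\rm d}X_r=l\,{\rm d}s+(0,W{\rm d}x)$, with $W_{ab}=(r+s+\varphi)q_{ab}+\nabla_a\nabla_b\varphi$. As in (4.1),

$$A_a=-(W^{-1})_a{}^b\nabla_bs=-\nabla_a\Bigl(\frac sr-\frac{s^2}{2r^2}\Bigr)+\frac1{r^2}\bigl(\nabla_a\nabla_b\varphi+\varphi q_{ab}\bigr)\nabla^bs+O(r^{-3}).$$

The area element is $r^2(1+O(r^{-1}))$ times the round one, ${\rm d}\mathcal S_1$. Let $M^a_r$ be any vector fields, divergence-free on $X_r$, that converge uniformly to a smooth $M^a$. The gradient does not contribute to (1.1), and so

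$$\lim_{r\to\infty}\kappa\,O[M_r^a]=I:=-\oint s\,\nabla^b\bigl[M^a(\nabla_a\nabla_b\varphi+\varphi q_{ab})\bigr]{\rm d}\mathcal S_1 . \tag{5.2}$$

The divergence in (5.2) is $M^a\nabla_a\Delta\varphi$ plus terms of order at most two in $\varphi$. If $M^a\neq0$ at some point, we choose $\varphi$ to vanish to second order there, with $M^a\nabla_a\Delta\varphi\neq0$. Taking $s$ equal to this divergence gives $I\neq0$.

The rescaled surfaces $X_r/r$ converge smoothly to the round unit sphere, and so they bound spacelike balls. On them $\kappa O[M_r^a]=Ir^{-2}+o(r^{-2})$. Therefore, *a prescription for divergence-free vector fields that is continuous at the round sphere, and for which $O[M^a]$ vanishes on the nearby flat spheres, gives $M^a=0$ on the round sphere*. In particular it cannot give the rotations there. No further assumption on its dependence on the intrinsic or extrinsic geometry is needed.

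• *Large spheres near the future null infinity*

The surfaces (5.1) themselves lie in one outgoing null hypersurface, which meets null infinity at the retarded time $-\varphi$. The function $s$ only shifts the origin of the affine parameter on the generators. If $M^a$ is a rotation Killing field, then (5.2) reduces to

$$I=-\oint s\,M^a\nabla_a(\Delta+2)\varphi\;{\rm d}\mathcal S_1 . \tag{5.3}$$

For example, $M=x_1\partial_2-x_2\partial_1$, $\varphi=x_1^2-x_2^2$ and $s=x_1x_2$ give $I=-64\pi/15$.

Thus *on every cut with $M^a\nabla_a(\Delta+2)\varphi\not\equiv0$ the limit of $O[M^a_r]$ takes all real values as $s$ varies, whatever the subleading terms of $M_r^a$ are*. For the spheres of constant luminosity distance $s=-\frac12(\Delta+2)\varphi$, and (5.3) vanishes, in agreement with [2,11]. An unambiguous limit therefore requires a restriction of the spheres, such as that in [11], and not only of the vector fields.

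In summary, the functions of the area element and of the normal connection exhaust the quasi-local Hamiltonians allowed by the boundary condition of [2]. On 2-spheres these data cannot distinguish a curved spacetime from the flat one by any continuous test. A non-trivial observable, defined for all data, must therefore give up either the vanishing in flat spacetime or the differentiability under this boundary condition. Section 4 proves density only. Whether every exact 2-form is attained exactly remains open, as does the analogous statement for higher genus, higher dimensions or $\lambda\neq0$.

## References

[1] T. Regge, C. Teitelboim, Role of surface integrals in the Hamiltonian formulation of general relativity, Ann. Phys. (N.Y.) **88** 286–318 (1974)

[2] L.B. Szabados, On a class of 2-surface observables in general relativity, gr-qc/0511059

[3] W. Donnelly, L. Freidel, Local subsystems in gauge theory and gravity, JHEP **09** (2016) 102, arXiv:1601.04744

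[4] L. Ciambelli, R.G. Leigh, Isolated surfaces and symmetries of gravity, arXiv:2104.07643

[5] W. Donnelly, L. Freidel, S.F. Moosavian, A.J. Speranza, Gravitational edge modes, coadjoint orbits, and hydrodynamics, arXiv:2012.10367

[6] L. Ciambelli, R.G. Leigh, P.-C. Pai, Embeddings and integrable charges for extended corner symmetry, arXiv:2111.13181

[7] L.B. Szabados, Towards the quasi-localization of canonical GR, arXiv:0902.3199

[8] H. Adami, D. Grumiller, M.M. Sheikh-Jabbari, V. Taghiloo, H. Yavartanoo, C. Zwikel, Null boundary phase space: slicings, news and memory, arXiv:2110.04218

[9] M. Golshani, M.M. Sheikh-Jabbari, V. Taghiloo, M.H. Vahidinia, Geometric aspects of covariant phase space formalism: solution space slicings and surface charge integrability, arXiv:2603.14439

[10] R.M. Wald, A. Zoupas, General definition of "conserved quantities" in general relativity and other theories of gravity, Phys. Rev. D **61** 084027 (2000)

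[11] L.B. Szabados, Total angular momentum from Dirac eigenspinors, arXiv:0709.1072

[12] G.B. Cook, B.F. Whiting, Approximate Killing vectors on $S^2$, arXiv:0706.0199

[13] M. Korzyński, Quasi-local angular momentum of non-symmetric isolated and dynamical horizons from the conformal decomposition of the metric, arXiv:0707.2824

[14] I. Rácz, Quasi-local spin-angular momentum and the construction of axial vector fields, arXiv:2401.14251

[15] P.-N. Chen, M.-T. Wang, S.-T. Yau, Conserved quantities in general relativity: from the quasi-local level to spatial infinity, Commun. Math. Phys. **338** 31–80 (2015)

[16] J. Nash, $C^1$ isometric imbeddings, Ann. Math. **60** 383–396 (1954)

[17] J. Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. **120** 286–294 (1965)

[18] E.J. McShane, Extension of range of functions, Bull. Amer. Math. Soc. **40** 837–842 (1934)
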